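# Singlet Pairs Limit the Ground State Spin of Localized Electrons in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the ground state spin $S$ of $N$ electrons on a disordered square lattice, with on-site and unscreened Coulomb repulsion and no truncation of the Hilbert space. The thermodynamic limit is taken first and the limit of strong localization second. The leading exchange between neighboring localized electrons is antiferromagnetic, and mutually nearest electrons form singlets. Consequently $S/N\le 31/68$ at every density and every finite interaction strength, which excludes a saturated ferromagnet. In a dilute system where disorder dominates the Coulomb energy, $S/N\le \frac12-2\ln\frac76\approx0.192$, well below the largest slope, $0.34$, reported for truncated clusters.

---

Two mechanisms compete for the spins of electrons trapped by a random potential. Parallel spins keep the electrons apart and reduce their repulsion, as in Hund's rule. Opposite spins let each electron visit the trap of the other, which reduces the kinetic energy [1]. Both effects are governed by exponentially small overlaps, so an approximation can easily change which one prevails.

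Benenti, Caldara and Shepelyansky [2] diagonalized clusters of up to eight electrons in a truncated orbital basis. In the localized regime they found a spin proportional to $N$, with slopes $0.06$ and $0.34$ for two interaction strengths, and proposed that polarized domains align into a ferromagnet. A later Hartree-Fock study found full polarization at low density [3], and ferromagnetism has recently been obtained by projecting on narrow localized bands [4]. The opposite picture is due to Bhatt and Lee [5], who start from an antiferromagnetic Heisenberg model and remove close pairs as singlets. Numerical work on random frustrated Heisenberg models indicates $S\sim\sqrt N$ [6].

These studies rely on small sizes, a mean field, a projection or an assumed spin Hamiltonian. The classical exact theorems concern one hole at infinite repulsion [7], half filling [8], or flat bands [9]. Rigorous strong coupling expansions [10] require a charge gap and short range interactions. A disordered Coulomb system has neither, and a large sample contains resonances whose energy far exceeds the exchange energy.

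In this Letter we overcome this difficulty by expanding only in the hopping near a given site, while the rest of the sample is treated exactly. This proves the first step of the Bhatt-Lee scheme for the microscopic model and bounds the slope $S/N$ in the thermodynamic limit. We know of no earlier rigorous result of this kind for this model.

We consider the Hamiltonian of Ref. [2], for $N$ electrons on an $L\times L$ torus:

$$
H=-VK+\sum_y\epsilon_y n_y+U_H\sum_y n_{y\uparrow}n_{y\downarrow}+U\sum_{y,z}v(y-z)\,n_yn_z. \tag{1}
$$

Here $K$ is the sum of the hops $\sum_\sigma c^\dagger_{y\sigma}c_{z\sigma}$ over ordered pairs of adjacent sites. The kernel is $v(z)=1/|z|$, with $|z|$ the shortest Euclidean distance on the torus and $v(0)=0$. The $\epsilon_y$ are independent and, after a shift, uniform on $[0,W]$. The couplings $U,U_H\ge0$ are finite and arbitrary, so the choice $U_H=U$ of Ref. [2] is included. For small $V/W$ all single particle states are localized [11].

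Let $\psi$ be a ground state, with energy $E$ and $S_z=S$. In case of degeneracy we take the largest $S$. We write $\langle\cdot\rangle$ and $\mathrm{Var}$ for mean and variance in $\psi$, and $\mathbb E$ for the disorder average. With $q_y=\langle n_{y\downarrow}\rangle$,

$$
S=\frac N2-\sum_yq_y. \tag{2}
$$

Let $\bar n_y$ be the most probable value of $n_y$ in $\psi$. The words *occupied*, *singly occupied* and *doubly occupied* refer to $\bar n$. From now on, distances are measured by $\|z\|=|z_1|+|z_2|$, and $B_r(x)$ is the closed ball of radius $r$ around $x$. The letter $C$ denotes numerical constants, and $L$ is always large. The analysis has five steps.

**(i) A finite region has a charge gap with high probability.** For a set of sites $B$, let $K_B$ contain the hops that touch $B$, and put $H_0=H+VK_B$. This operator conserves the occupation pattern $\nu\in\{0,1,2\}^B$. On each pattern it acts as an operator $h(\nu)$ on the electrons outside $B$, independently of the spins inside.

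Let $F(\nu)$ be the lowest eigenvalue of $h(\nu)$, and let $\nu^*$ minimize $F$. We claim that

$$
F(\nu)\ge F(\nu^*)+\eta\quad\text{for all }\nu\ne\nu^*, \tag{3}
$$

except with probability $6|B|\eta/W$. The argument is that of the isolation lemma [12]. Fix all site energies except $\epsilon_y$, with $y\in B$. The minimum of $F$ over patterns with $\nu_y=j$ equals $j\epsilon_y$ plus a constant. If (3) fails, then for some $y$ two of these three minima differ by less than $\eta$. For each $y$ and each of the three pairs, this confines $\epsilon_y$ to an interval of length at most $2\eta$, which proves the claim.

Let $P$ project on $\nu^*$, and put $Q=1-P$. Since $PK_BP=0$, we have $E\le F(\nu^*)$, so (3) gives $H_0-E\ge\eta$ on the range of $Q$. Also $V\|K_B\|\le\tau:=8|B|V$. If $\tau\le\eta/2$, the eigenvalue equation yields

$$
\|Q\psi\|\le2\tau/\eta. \tag{4}
$$

Taking a single site for $B$ and $\eta=\sqrt{WV}$, we obtain

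$$
\mathbb E\,\mathrm{Var}(n_y)\le C\sqrt{V/W}. \tag{5}
$$

**(ii) The Coulomb kernel obeys two Fourier bounds.** We use the Ewald function $g(z)=\mathrm{erf}(s|z|)/|z|$, with $0<s\le1$. Hats denote Fourier sums over the torus, with $k\in(-\pi,\pi]^2$. We show that, for $k\ne0$,

$$
\hat g(k)\ge-C_s/L,\qquad |k|\,|\hat v(k)|\le C, \tag{6}
$$

where $C_s$ depends only on $s$.

The planar transform of $g$ is $\gamma(k)=2\pi\,\mathrm{erfc}(|k|/2s)/|k|$. Put $\Gamma(k)=\sum_{j\in\mathbb Z^2}\gamma(k+2\pi j)$, and assume by symmetry that $|k_1|\ge|k_2|$. Take the second difference of $g$ in the direction $z_1$. By Poisson summation, its Fourier sum over $\mathbb Z^2$ is $-4\sin^2(k_1/2)\Gamma(k)$. The corresponding sum on the torus is $-4\sin^2(k_1/2)\hat g(k)$.

The two sums differ by terms outside the square $|z_1|,|z_2|\le L/2$ and by terms on the seam of the torus. Their absolute values, multiplied by $L$, are Riemann sums with the following limits, where $\varphi=1/|z|$:

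$$
\begin{aligned}
\int_{|z_2|>1/2}|\partial_1^2\varphi|\,d^2z&=\frac{32}{3\sqrt3},\\
\int_{|z_2|<1/2<|z_1|}|\partial_1^2\varphi|\,d^2z&=4\sqrt2,\\
2\int_{-1/2}^{1/2}|\partial_1\varphi(\tfrac12,z_2)|\,dz_2&=4\sqrt2 .
\end{aligned}
$$

The total is less than $18$. Hence

$$
|\hat g(k)-\Gamma(k)|\le\frac{18}{4L\sin^2(k_1/2)}. \tag{7}
$$

For $|k|$ below some $k_0(s)$ we have $4\sin^2(k_1/2)\ge0.49|k|^2$ and $\gamma(k)\ge5.9/|k|$. Since $L|k|\ge2\pi$, the right side of (7) is then at most $5.85/|k|$, so $\hat g(k)>0$. For $|k|\ge k_0(s)$ it is at most $C_s/L$. This proves the first bound in (6). The second follows from (7) at $s=1$, because $v-g$ is summable uniformly in $L$.

**(iii) Most sites see a bounded, nearly static Coulomb field.** Let $\Phi_y=2U\sum_zv(y-z)n_z$, and let $\nabla_e\Phi$ be its difference across the bond $e$. By (6), the linear map $n\mapsto\nabla\Phi$ has $\ell^2$ norm at most $CU$. Applying this to $\langle n\rangle$ and to $n-\langle n\rangle$ gives

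$$
\sum_e\langle\nabla_e\Phi\rangle^2\le CU^2L^2,\qquad
\sum_e\mathrm{Var}(\nabla_e\Phi)\le CU^2\sum_y\mathrm{Var}(n_y).
$$

Fix $R$, $\eta$ and $M$. Call a site $x$ *regular* if (3) holds for $B=B_{2R}(x)$ and every bond in $B$ satisfies

$$
|\langle\nabla_e\Phi\rangle|\le M,\qquad \mathrm{Var}(\nabla_e\Phi)\le U^2(V/W)^{1/4}.
$$

By (i), (5) and Markov's inequality, the mean fraction of irregular sites is at most

$$
C|B|\left[\eta/W+U^2/M^2+(V/W)^{1/4}\right]. \tag{8}
$$

In the next two steps $x$ is regular and $V\to0$. All error terms are uniform in $L$, $N$, $x$ and the disorder realization. By (4), $\nu^*=\bar n$ on $B$, and $\chi=P\psi$ differs from $\psi$ by $O(V)$.

**(iv) A cluster first couples to the other spins through pair exchange.** Let $A\subset B_R(x)$ be a set of singly occupied sites, at distance $d$ from the other occupied sites. Call $A$ *admissible* if $d\le R$ and every occupied site at distance $d$ from $A$ is singly occupied. A *shortest link* is a pair $(a,b)$, with $a\in A$ and $b\notin A$ occupied, such that $\|a-b\|=d$.

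Put $G=Q(H_0-E)^{-1}Q$, with the inverse taken on the range of $Q$. The Feshbach operator, or Schur complement of $H-E$, is

$$
\mathcal F=P(H_0-E)P-\sum_{k\ge2}V^kPK_B(GK_B)^{k-1}P. \tag{9}
$$

Since $H-E\ge0$ annihilates $\psi$, we have $\mathcal F\ge0$ and $\mathcal F\chi=0$. The terms with $k>2d$ have total norm $O(V^{2d+1})$.

Each remaining term of the series is a sum of words

$$
T_k\,G(\nu^{k-1})\cdots G(\nu^1)\,T_1P .
$$

Here the $T_i$ are hops that together restore the pattern, $\nu^i\ne\nu^*$ is the pattern after $i$ hops, and $G(\nu)=(h(\nu)-E)^{-1}$ acts only outside $B$.

View the hops of a word as edges of a graph, and take a connected component that meets $A$. Every site of $B$ has as many incoming as outgoing hops. A component that reaches distance $r\le d+1$ from $A$ must therefore cross each of the cuts between distances $j$ and $j+1$, $0\le j<r$, at least twice. Thus $k\ge2r$. Since $k\le2d$, the component stays within distance $d$ of $A$, and hence inside $B$. There are two cases.

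*No such component contains an occupied site outside $A$.* The hops of these components commute with all other factors in the word. Their product acts as a rotation invariant operator on the spins of $A$. The word therefore commutes with $\mathbf S_A=\sum_{a\in A}\mathbf S_a$.

*Some component contains an occupied site $b\notin A$.* Then $k=2d$, each cut is crossed once in each direction, and there are no other hops. Only the two electrons of a shortest link $(a,b)$ are involved. Assigning each hop to one of them gives

$$
T_{2d}\cdots T_1\,c^\dagger_{a\sigma}c^\dagger_{b\sigma'}|0\rangle
=\left(\alpha\,c^\dagger_{a\sigma}c^\dagger_{b\sigma'}+\beta\,c^\dagger_{b\sigma}c^\dagger_{a\sigma'}\right)|0\rangle ,
$$

with integers $\alpha,\beta\ge0$. The hops thus act as $\alpha-\beta X_{ab}$, where $X_{ab}=\frac12+2\mathbf S_a\cdot\mathbf S_b$ swaps the two spins. At least one word has $\beta=1$: move an electron from $a$ to $b$ along a shortest path, and then move one back.

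Collecting terms,

$$
\mathcal F=\mathcal F_A+V^{2d}\sum_{(a,b)}\mathcal K_{ab}X_{ab}+O(V^{2d+1}),\qquad
\mathcal K_{ab}=\sum_{\rm words}\beta\,G(\nu^{2d-1})\cdots G(\nu^1). \tag{10}
$$

The first sum runs over shortest links, and $\mathcal F_A$ commutes with $\mathbf S_A$.

**(v) The exchange is antiferromagnetic.** The resolvents in $\mathcal K_{ab}$ need not commute, but they act on $\chi$ almost as positive numbers. Let $\nu\ne\nu^*$ have the same electron number as $\nu^*$, and put $\delta=\nu-\nu^*$. On the range of $P$,

$$
h(\nu)-h(\nu^*)=D:=c(\nu)+\sum_{y\in B}\delta_y\Phi_y ,
$$

where the number $c(\nu)$ is bounded in terms of $R,W,U,U_H$. Because $\sum_y\delta_y=0$, only differences of $\Phi$ enter. By regularity, $\Delta=\langle D\rangle$ is bounded above and $\mathrm{Var}(D)=o(1)$.

Moreover, $(h(\nu^*)-E)\chi=VPK_B\psi=O(V)$, and $D$ commutes with $P$. Hence

$$
\|(h(\nu)-E-\Delta)\chi\|=o(1).
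$$

Since $h(\nu)-E\ge\eta$, it follows that $\Delta\ge\eta/2$ and $G(\nu)\chi=\chi/\Delta+o(1)$. Applying this to each factor, with $\|G(\nu)\|\le1/\eta$, gives

$$
\mathcal K_{ab}\chi=\kappa_{ab}\chi+o(1).
$$

The numbers $\kappa_{ab}$ are bounded below by a positive constant independent of $V$ and $L$.

Now take operators $O_i$ on the spins in $B$ that commute with $\mathcal F_A$ and satisfy $\sum_iO_i^\dagger O_i=1$. Put $X'_{ab}=\sum_iO_i^\dagger X_{ab}O_i$. We have

$$
\sum_i\langle O_i\chi|\mathcal F|O_i\chi\rangle\ge0=\langle\chi|\mathcal F|\chi\rangle .
$$

The contribution of $\mathcal F_A$, which includes all dynamics outside $B$ at lower orders, is exactly the same on both sides. Dividing the difference by $V^{2d}$ leaves

$$
\sum_{(a,b)}\kappa_{ab}\,\langle\chi|X'_{ab}-X_{ab}|\chi\rangle\ge-o(1). \tag{11}
$$

These steps determine the local spin correlations. Call two singly occupied sites a *mutual pair* if each is the unique nearest occupied site of the other.

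**Theorem 1.** *Fix $W$, $U$, $U_H$, $R$ and $\zeta>0$. One can choose $\eta$, $M$ and $V_0>0$ such that the following holds for $0<V\le V_0$, all large $L$ and all $N$. The mean fraction of irregular sites is at most $\zeta$, and at each regular site $x$:*

*(a) With probability at least $1-\zeta$ in $\psi$, $n_y=\bar n_y$ throughout $B_{2R}(x)$.*

*(b) Every admissible cluster has a shortest link with $\langle\mathbf S_a\cdot\mathbf S_b\rangle\le\zeta$.*

*(c) If $\{x\}$ is admissible, it has a shortest link with $4q_x+\frac73q_b\ge1-\zeta$.*

*(d) If $x$ belongs to a mutual pair of length at most $R$, the pair is a singlet with probability at least $1-\zeta$.*

*Proof.* Choose $\eta$, $M$ and then $V_0$ to make (8) small. Part (a) is (4), and it allows us to replace $\chi$ by $\psi$ in local expectations.

For (b), average over rigid rotations of the spins of $A$. Then $X'_{ab}=\frac12$ in (11).

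For (c), reset the spin at $x$ to $\downarrow$, so that $X'_{xb}=n_{b\downarrow}$. By (11), some link has $\langle X_{xb}\rangle\le q_b+o(1)$. Resolving $\chi$ in the spins at $x$ and $b$, we also have

$$
\langle\chi|1-X_{xb}|\chi\rangle=\|\chi_{\uparrow\downarrow}-\chi_{\downarrow\uparrow}\|^2\le(\sqrt{q_b}+\sqrt{q_x})^2\le4q_x+\tfrac43q_b .
$$

Adding the two inequalities proves (c).

For (d), the clusters $\{x\}$ and $\{b\}$ give the same decomposition (10), so $\mathcal F_A$ commutes with both spins separately. Reset the pair to the singlet. Then $X'_{xb}=-1$, and (11) gives $\langle X_{xb}\rangle\le-1+o(1)$. ∎

Our main result is the consequence for the total spin. Let $N/L^2\to\rho$, and define

$$
\mathbb E_+[Y]=\limsup_{V\to0}\ \limsup_{L\to\infty}\ \mathbb E\max(Y,0).
$$

**Theorem 2.** *(a) For every $0<\rho<2$, every $W>0$ and all finite $U,U_H\ge0$,*

$$
\mathbb E_+\!\left[\frac SN-\frac{31}{68}\right]=0 .
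$$

*(b) For $0<\rho<1$, put $\theta=U/(W\sqrt\rho)$ and $u=\min\{1,U_H/(W\rho)\}$. Then*

$$
\mathbb E_+\!\left[\frac SN-f(u)\right]\le C\left(\sqrt\rho+\sqrt\theta\right),\qquad
f(u)=\frac u2-4\ln\!\left(\frac76\right)\frac{u^2}{1+u}.
$$

*The function $f$ increases on $[0,1]$, so $f(u)\le f(1)=\frac12-2\ln\frac76=0.1917\ldots$*

Since $S/N\le\frac12$, these statements also bound the root mean square spin used in Ref. [2].

The proof uses one geometric fact. *If sites $a_i\ne y$ satisfy $\|a_i-y\|\le\|a_i-a_j\|$ for all $j\ne i$, there are at most eight of them.* To see this, divide the plane around $y$ into eight half-open octants. In the coordinates $(z_1+z_2,z_1-z_2)$ the norm is the maximum norm. Two nonzero vectors in one octant, with $\|z'\|\le\|z\|$, then satisfy $\|z-z'\|<\|z\|$. Hence each octant contains at most one $a_i$.

*Proof of (a).* At most $CL^2/R^2$ occupied sites have no other occupied site within distance $R$. For every other regular occupied site $x$, there is a nearest occupied site $b(x)$ with

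$$
(1-\zeta)\,\bar n_x\le4q_x+\tfrac73q_{b(x)} .
$$

If $x$ or one of its nearest occupied sites is doubly occupied, this follows from Theorem 1(a). Otherwise it is Theorem 1(c).

Each site occurs as $b(x)$ at most eight times. Summing over $x$, and writing $N_{\rm irr}$ for the number of irregular sites, we find

$$
\tfrac{68}3\sum_yq_y\ge N-C\left(\zeta L^2+N_{\rm irr}+L^2/R^2\right).
$$

Now use (2) and $\mathbb EN_{\rm irr}\le\zeta L^2$, and let $\zeta\to0$ and $R\to\infty$. ∎

*Proof of (b).* We first compare $\bar n$ with an independent configuration. Define $\mu$ by $\mu+\max(\mu-U_H,0)=W\rho$, and put

$$
m_y=\mathbf 1(\epsilon_y<\mu)+\mathbf 1(\epsilon_y<\mu-U_H).
$$

In this configuration the singly occupied sites have density $u\rho$ and the doubly occupied sites have density $(1-u)\rho/2$. The total density of occupied sites is $\lambda=(1+u)\rho/2$.

Let $e_y(n)$ be $(\epsilon_y-\mu)n+U_H\mathbf 1(n=2)$ minus its value at $n=m_y$. By convexity in $n$,

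$$
e_y(n)\ge\min\{|\epsilon_y-\mu|,\ |\epsilon_y-\mu+U_H|\}\qquad(n\ne m_y). \tag{12}
$$

Write $\mathcal C(n)=\sum v(y-z)n_yn_z$ and $\mathcal C_0=\hat v(0)N^2/L^2$. For $z\ne0$ we have $v(z)\ge g(z)$. Also $g(0)\le Cs$, $\hat v(0)-\hat g(0)\le C/s$ and $\sum n_y^2\le2N$. With $s=\sqrt\rho$, the first bound in (6) therefore gives, for every $N$-electron configuration,

$$
\mathcal C(n)\ge\mathcal C_0-C\sqrt\rho\,N-o(N), \tag{13}
$$

where $o(N)$ refers to $L\to\infty$.

As a trial state take an $N$-electron configuration $n^0$ that minimizes $\sum e_y$, breaking ties at random. It has zero mean kinetic energy, and

$$
\sum_ye_y(n_y^0)\le(W+U_H)\Big|N-\sum_ym_y\Big|,
$$

which has mean $o(N)$. Its law is invariant under permutations of the sites. Hence $\mathbb E\,n^0_yn^0_z\le N^2/L^4$ for $y\neq z$, and $\mathbb E\,\mathcal C(n^0)\le\mathcal C_0$. Together with (13) and $|\langle K\rangle|\le4N$, the variational principle gives

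$$
\mathbb E\sum_y\langle e_y\rangle\le\left(CU\sqrt\rho+4V\right)N+o(N).
$$

Let $N_{\rm mis}$ count the sites with $\bar n_y\ne m_y$. At such a site, $n_y\ne m_y$ with probability at least $\frac12$ in $\psi$. The right side of (12) is below $t$ with probability at most $4t/W$. Thus

$$
\mathbb EN_{\rm mis}\le\frac{4tL^2}W+\frac2t\,\mathbb E\sum_y\langle e_y\rangle .
$$

Choosing $t=W\rho\sqrt\theta$, or $t$ arbitrarily small if $\theta=0$, we obtain

$$
\mathbb E_+[N_{\rm mis}/N]\le C\sqrt\theta. \tag{14}
$$

Next we count the mutual pairs of $m$, by the standard calculation for reflexive nearest neighbors [13]. Their number per electron is $u^2p(\lambda)/(1+u)$, where

$$
p(\lambda)=\lambda\sum_{z\ne0}(1-\lambda)^{|B_{\|z\|}(0)\cup B_{\|z\|}(z)|-2}.
$$

For $\|z\|=r$, the union of the two balls contains $r^2(6+w)/2+O(r)$ sites, where $w=\big||z_1|-|z_2|\big|/r$. The area element in these variables is $4r\,dr\,dw$, with $0\le w\le1$. Replacing the sum by an integral gives

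$$
p(\lambda)=\int_0^1\frac{4\,dw}{6+w}+O(\sqrt\lambda)=4\ln\frac76+O(\sqrt\lambda).
$$

Pairs longer than $R$ contribute a tail that vanishes as $R\to\infty$. The number of remaining pairs and the number of doubly occupied sites are sums of variables with finite range dependence, so both obey the law of large numbers.

A mutual pair $(a,b)$ of $m$, of length $d$, is also a mutual pair of $\bar n$ unless $B_d(a)\cup B_d(b)$ contains a mismatched site. By the geometric fact, one mismatch spoils at most nine pairs.

By Theorem 1, each surviving pair at a regular site contributes at least $1-\zeta$ to $\sum q_y$. So does each regular site with $\bar n_y=m_y=2$. These contributions come from disjoint sites. Therefore

$$
\frac1N\sum_yq_y\ge\frac{1-u}2+\frac{u^2p(\lambda)}{1+u}-C\,\frac{N_{\rm mis}}N-\mathcal R ,
$$

where $\mathbb E_+[\mathcal R]\to0$ as $R\to\infty$ and $\zeta\to0$. Equations (2) and (14) give the stated bound. Finally, $f'(u)\ge\frac12-3\ln\frac76>0$ on $[0,1]$. ∎

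The physical picture that emerges differs from that of aligned domains. By Theorem 1(b), a cluster of localized spins cannot be ferromagnetically correlated with its surroundings across all of its shortest links. Part (b) of Theorem 2 covers $U_H=U$ in the window $W\rho\ll U\ll W\sqrt\rho$. There the repulsion is strong enough to give almost every electron its own trap, which is the situation most favorable to the scenario of Ref. [2]. Even so, about $62\%$ of the electrons are bound in singlets.

A likely source of the large numerical slope is the truncated basis. When $N$ electrons are confined to $N$ orbitals with an irreducible overlap structure, a large on-site repulsion forces full polarization by Mielke's theorem [9]. We offer this as an interpretation and do not prove it for the truncation rule of Ref. [2].

The results have two limitations. First, they are asymptotic in the hopping, so they give no numerical bound at the simulated value $W=10V$. Second, they do not prove $S=o(N)$. The unpaired spins also interact through the singlets, with couplings of either sign, and a weakly polarized ferromagnet is not excluded.

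In summary, we have bounded the ground state spin of the untruncated disordered Hubbard-Coulomb model in the thermodynamic limit. At strong localization, saturated ferromagnetism is impossible at any density and any fixed finite repulsion. In the dilute, disorder dominated limit, the spin per electron cannot exceed $\frac12-2\ln\frac76$.

---

[1] P. W. Anderson, Phys. Rev. **115**, 2 (1959).

[2] G. Benenti, G. Caldara, and D. L. Shepelyansky, Phys. Rev. Lett. **86**, 5333 (2001).

[3] M. Niţă, V. Dinu, A. Aldea, and B. Tanatar, arXiv:cond-mat/0304360.

[4] M. Gonçalves and S. Gopalakrishnan, arXiv:2606.11302.

[5] R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. **48**, 344 (1982).

[6] J. Oitmaa and O. P. Sushkov, arXiv:cond-mat/0105337; Y.-C. Lin, R. Mélin, H. Rieger, and F. Iglói, arXiv:cond-mat/0211417.

[7] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); H. Tasaki, Phys. Rev. B **40**, 9192 (1989).

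[8] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[9] A. Mielke, J. Phys. A **32**, 8411 (1999).

[10] N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **96**, 545 (1999).

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica **7**, 105 (1987).

[13] P. J. Clark and F. C. Evans, Science **121**, 397 (1955).
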